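# Short Proofs for Online Makespan Scheduling under Scenarios

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online makespan scheduling under scenarios, each arriving job belongs to some of $K$ scenarios and must be placed on one of $m$ identical machines. The cost is the largest load of any machine in any scenario. We give short, self-contained proofs of the two main theorems of Ergen (ESA 2025) on this problem. For $m=K=2$, an algorithm that tests a single inequality is $5/3$-competitive. For every $m$, a doubling argument shows that the trivial ratio $m$ is optimal, even for unit jobs whose scenarios form a hyperforest. The argument needs $m\cdot 2^{m(m-1)}$ scenarios, where the earlier bound was a tower of height five.

## 1 Introduction

Graham [4] showed that placing each arriving job on a least loaded machine is $(2-1/m)$-competitive for the makespan on $m$ identical machines. Ergen [3] extended this problem by *scenarios*, which are subsets of the jobs. One assignment has to serve all scenarios at once, and it is judged by the scenario in which it performs worst. A machine that is lightly loaded in one scenario may be heavily loaded in another, so the greedy choice is no longer clear.

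The two main theorems of [3] concern opposite ends of the parameter range. With two machines and two scenarios, the ratio $5/3$ can be achieved. With sufficiently many scenarios, nothing improves on the ratio $m$, which every algorithm achieves. We prove both theorems from first principles.

### 1.1 Our Contribution

Our first result is Theorem 1 of [3].

**Theorem 1.** *Online Makespan Scheduling under Scenarios with $m=K=2$ has a deterministic $5/3$-competitive algorithm.*

The argument in [3] transforms an instance into a worst-case one by deleting and cutting jobs. It then checks a three-part invariant through a case distinction, with one case settled by an LP solver. We keep one inequality, and the algorithm itself is a test of this inequality. The analysis applies directly to every instance. Our algorithm differs from the one printed in [3], and some change is necessary: the printed algorithm exceeds the ratio $5/3$ on an instance with five jobs (Remark 8).

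Our second result is Theorem 2 of [3], with a smaller number of hyperedges.

**Theorem 2.** *Let $m\ge1$ and $K\ge K(m):=m\cdot2^{m(m-1)}$. For every deterministic algorithm for Online Makespan Hypergraph Coloring$(m)$, there is an $m$-uniform hyperforest with $K$ hyperedges on which the algorithm has makespan $m$, while the optimum is $1$. In particular, no deterministic algorithm is $r$-competitive on such instances for any $r<m$.*

The proof in [3] uses two double inductions, one built on the other, and bounds the size of the instance by a tower of height five. Ours is a single induction in which each step doubles the instance. It gives $K(3)=192$, so it also covers the separate construction with $233$ hyperedges that [3] develops for $m=3$.

The same induction strengthens Corollary 3 of [3], whose lower bound is the inverse of the tower.

**Corollary 3.** *Every deterministic algorithm for Online Hypergraph Coloring has competitive ratio $\Omega(\log n)$ on hypertrees with $n$ nodes, even if partial hyperedges are revealed.*

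### 1.2 Preliminaries

We write $[n]=\{1,\dots,n\}$. The numbers $m$ and $K$ are known in advance. Job $j$ arrives with its processing time $p_j\ge0$ and the list of scenarios among $S_1,\dots,S_K$ that contain it. It is then assigned irrevocably to a machine. We ignore jobs that lie in no scenario.

The *load* of a machine in scenario $S_k$ is the total processing time of the jobs of $S_k$ on that machine. The *makespan* is the largest load over all machines and scenarios, and $\mathrm{OPT}$ is the smallest makespan of any assignment. An algorithm is *$r$-competitive* if its makespan is always at most $r\cdot\mathrm{OPT}$. Every job has processing time at most $\mathrm{OPT}$, and every scenario has total processing time at most $m\cdot \mathrm{OPT}$.

For unit processing times, we call jobs *nodes*, scenarios *hyperedges* and machines *colors*. This case is *Online Makespan Hypergraph Coloring$(m)$*. An arriving node announces all hyperedges that contain it, so the algorithm sees hyperedges grow from the empty set. These are the *partial hyperedges*. In *Online Hypergraph Coloring*, the algorithm instead minimizes the number of colors, subject to leaving no hyperedge of the final hypergraph monochromatic.

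The *incidence graph* of a hypergraph joins each node to the hyperedges containing it. By *components* we mean those of the incidence graph; an empty hyperedge is a component by itself. A hypergraph is a *hyperforest* if its incidence graph is a forest, and a *hypertree* if that graph is a tree. It is *$m$-uniform* if every hyperedge has $m$ nodes.

### 1.3 Related Work

**Scheduling under Scenarios.** The closest work is [3], which also proves a lower bound of $(9+\sqrt{17})/8\approx1.640$ for $m=K=2$. We take two ideas from its treatment of that case. Jobs in both scenarios go to the machine with the smaller maximum load, and the schedule is kept ready for such jobs at all times. In fact, our Invariant 5 is a reformulation of the condition in [3] that the "anticipation" is at most $2$. What is new is the rule for jobs in one scenario, together with the analysis.

**Vector Scheduling.** The problem is the special case of online vector scheduling in which all nonzero coordinates of a job are equal. For general vectors of dimension $K$ on identical machines, Im, Kell, Kulkarni and Panigrahi [6] showed that the optimal ratio is $\Theta(\log K/\log\log K)$. Their lower bound also uses a coloring game. Cohen, Im and Panigrahi [2] study dimension two.

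**Online Coloring.** Growing monochromatic hyperedges in separate components, and joining one of each color at a new node, is the basic move in [3]. A similar move appears in the coloring games of Mütze, Rast and Spöhel [8]. Our doubling step adapts the classical recursive lower bound for online coloring of trees, due to Bean [1] and Gyárfás and Lehel [5]. We track the sizes of monochromatic hyperedges where that argument tracks the colors used. When hyperedges are revealed only once they are complete, logarithmic upper and lower bounds for hypertrees are due to Nagy-György and Imreh [9] and to Li and Pankratov [7], respectively.

None of our proofs relies on a result from these papers.

## 2 The Upper Bound for $m=2$ Machines and $K=2$ Scenarios

### 2.1 The Algorithm

The *height* of a machine is the larger of its two loads. Before each job, we call the machine of larger height *heavy* and the other one *light*, breaking ties arbitrarily. Let $H\ge \ell$ be their heights. Let $T$ be the larger of the total processing times of the two scenarios so far.

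For the arriving job, let $T'$ be the value of $T$ once this job is included. Let $\ell'$ be the height that the light machine would have after receiving it.

**Algorithm 4.** *If $H+2\ell'\le 2T'$, assign the job to the light machine. Otherwise, assign it to the heavy machine.*

In the second case we say that the job is *diverted*. The algorithm maintains the inequality that it tests.

**Invariant 5.** $H+2\ell\le 2T$.

### 2.2 Analysis of the Algorithm

We first describe the diverted jobs. Call a scenario in which the heavy machine attains its height *leading*, and call the other scenario *trailing*. We name the loads before the arrival of a job as follows, so that $H=a\ge c$.

| | leading scenario | trailing scenario |
|---|:---:|:---:|
| heavy machine | $a$ | $c$ |
| light machine | $b$ | $d$ |

**Lemma 6.** *Suppose that Invariant 5 holds when a job with processing time $p$ arrives, and that this job is diverted. Then the job belongs only to the trailing scenario, and*
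$$a>2c,\qquad d+p>b+\frac a2 .$$

*Proof.* Let $b',d'$ be the loads that the light machine would have after receiving the job. Then $\ell'=\max\{b',d'\}$ and $T'=\max\{a+b',\,c+d'\}$. The inequality $a+2b'\le2T'$ always holds, so the test can fail only because
$$a+2d'>2T'=2\max\{a+b',\,c+d'\}.\tag{1}$$

The invariant gives $a+2d\le2T$. This inequality survives a job that lies only in the leading scenario, since then $d'=d$ and $T'\ge T$. It also survives a job in both scenarios, since both sides grow by $2p$. By (1), the job therefore lies only in the trailing scenario. Substituting $b'=b$ and $d'=d+p$ into (1) gives the two inequalities. ∎

**Lemma 7.** *Invariant 5 holds at all times.*

*Proof.* It holds for the empty schedule. Suppose it holds before some job arrives.

If the job is not diverted, then $H+2\ell'\le2T'$. This is the invariant if $\ell'\le H$. Otherwise the machines exchange roles, and $\ell'+2H\le H+2\ell'\le 2T'$.

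If the job is diverted, the heavy machine stays heavy, and by Lemma 6 only the load $c$ changes, to $c+p$. If $c+p\le a$, both heights are unchanged and $T'\ge T$, so we are done. Otherwise the new height is $c+p$, and the invariant follows from
$$(c+p)+2d\le2(c+p+d)\le2T',\qquad (c+p)+2b\le (c+p)+(a+b)\le2T'.\qquad ∎$$

*Proof of Theorem 1.* The case $\mathrm{OPT}=0$ is trivial. The algorithm is invariant under scaling, so assume $\mathrm{OPT}=3$. Then every processing time is at most $3$, and every scenario has total at most $6$. We show that no job raises a load above $5$.

If a job is not diverted, then $\ell'\le \ell+3\le H+3$. Hence
$$3\ell'\le H+2\ell'+3\le2T'+3\le15,$$
as required.

Now suppose that a diverted job with processing time $p$ raises a load above $5$. At its arrival, let $A$ be the heavy machine and $B$ the light one. Say that $S_1$ is leading, and let $a,b,c,d$ be the loads at this moment. By Lemma 6, $c+p>5$ and $a>2c$. Together with $p\le3$, $c+p+d\le6$ and $a+b\le6$, this yields
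$$c>2,\qquad d<1,\qquad a>2c>4,\qquad b<2.$$
Loads never decrease, so $B$ has had height below $2$ at all earlier times.

Let $j$ be the last earlier job of $S_1$ that was assigned to $A$. We reach a contradiction in three steps.

1. *Machine $A$ was light when $j$ arrived.* At that moment, its load in $S_1$ was $a-p_j\ge a-3>a/4>c/2$, and its load in $S_2$ was at most $c$. By Lemma 6, a diverted job of $S_1$ requires the load in $S_2$ to be more than twice the load in $S_1$. So $j$ was not diverted, and $A$ was light.

2. *No further job went to $A$ between $j$ and the current job.* By Step 1, $B$ had height at least $a-3>1$ when $j$ arrived. Its load in $S_2$ was at most $d<1$, so its load in $S_1$ has exceeded $1$ ever since. After $j$, machine $A$ is heavy with height $a$, and $S_1$ is leading. Thus any further job $j'$ on $A$ was diverted and lies only in $S_2$. In particular, $p_{j'}\le c<a/2$. Let $b_0>1>d_0$ be the loads of $B$ in $S_1$ and $S_2$ when $j'$ arrived. Then $d_0+p_{j'}<b_0+a/2$, which contradicts Lemma 6.

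3. *Job $j$ cannot have produced the loads $a$ and $c$.* By Step 1, both loads of $A$ were below $2$ just before $j$. By Step 2, they were $a>4$ and $c>2$ just after $j$. So $j$ raised both of them by $p_j$, which gives $a-c<2$. But $a-c>c>2$. ∎

**Remark 8.** Algorithm 1 in the arXiv version of [3] treats a job that lies only in the trailing scenario differently. It assigns the job to the light machine whenever placing it on the heavy machine would violate the invariant of [3]. The third part of that invariant requires $a\le 2c$ whenever $c>\max\{b,d\}$. Consider the following instance.

| job | 1 | 2 | 3 | 4 | 5 |
|---|:---:|:---:|:---:|:---:|:---:|
| processing time | 20 | 8 | 9 | 3 | 23 |
| scenarios | $S_1$ | $S_2$ | $S_2$ | both | both |

Jobs 2 and 3 would each violate this third part if placed with job 1, so both go to the other machine. Job 4 follows them. Both heights are now $20$, and job 5 brings the makespan to $43$. Placing job 5 alone gives $\mathrm{OPT}=23$, and $43/23>5/3$. Case 3 of the analysis in [3] overlooks that a small job can violate the third part. Algorithm 4 diverts job 3 and ends with makespan $34$.

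## 3 The Tight Bound for Arbitrary $m$ and Many Scenarios

We describe an adversary that plays against a deterministic algorithm with colors $1,\dots,m$. Fix a target size $s\ge1$. The adversary *wins*, and stops, as soon as some hyperedge consists of $s$ nodes of one color. Theorem 2 will use $s=m$, and Corollary 3 will use $s=2$.

### 3.1 The Construction

**Definition 9.** A *bundle* is a tuple $(e_1,\dots,e_m)$ of hyperedges from $m$ different components such that all nodes of $e_i$ have color $i$. Empty hyperedges are allowed. The *weight* of the bundle is $|e_1|+\dots+|e_m|$. To *play* the bundle is to reveal a new node that belongs to exactly the hyperedges $e_1,\dots,e_m$.

If the new node receives color $i$, then $e_i$ grows by one node and remains monochromatic. The adversary makes no moves other than playing bundles. Each move joins different components, so the hypergraph remains a hyperforest. Until the adversary wins, every hyperedge in a bundle has at most $s-1$ nodes, so no hyperedge ever has more than $s$.

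**Lemma 10.** *Let $t\ge0$. Given a supply of $m2^t$ empty hyperedges, the adversary can either win or obtain a bundle of weight at least $t$. It uses only hyperedges from the supply and reveals at most $2^t-1$ nodes.*

*Proof.* For $t=0$, the $m$ empty hyperedges form a bundle.

To pass from $t$ to $t+1$, split the supply into two halves and apply the induction hypothesis to one half after the other. Unless the adversary has won, it obtains bundles $(e_1,\dots,e_m)$ and $(f_1,\dots,f_m)$, each of weight at least $t$. No component meets both halves.

- If $|f_i|>|e_i|$ for some $i$, replace $e_i$ by $f_i$ in the first bundle.
- Otherwise $|f_i|\le|e_i|$ for all $i$. Play the first bundle, and let $i$ be the color of the new node. Now $|e_i|>|f_i|$. Replace $f_i$ by $e_i$ in the second bundle.

In either case, one member of a bundle is replaced by a larger hyperedge of the same color from the other half. The result is a bundle of weight at least $t+1$. At most $2(2^t-1)+1=2^{t+1}-1$ nodes have been revealed. ∎

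**Proposition 11.** *The adversary can win using $m\cdot2^{m(s-1)}$ hyperedges and at most $2^{m(s-1)}$ nodes.*

*Proof.* Apply Lemma 10 with $t=m(s-1)$. If the adversary has not yet won, it has a bundle of weight at least $m(s-1)$ whose $m$ members each have at most $s-1$ nodes. So each has exactly $s-1$ nodes, and playing this bundle wins. ∎

### 3.2 Analysis

*Proof of Theorem 2.* Apply Proposition 11 with $s=m$, using $K(m)$ of the $K$ hyperedges. Then fill each of the $K$ hyperedges up to size $m$ with new nodes, each of which lies in only that hyperedge. The result is an $m$-uniform hyperforest with a monochromatic hyperedge. Hence the algorithm has makespan $m$.

To color the hyperforest offline, root each component at a node, give the root any color, and proceed away from it. When a hyperedge is reached, exactly one of its nodes is already colored. Give its other $m-1$ nodes the other $m-1$ colors. Every hyperedge then contains each color once, so $\mathrm{OPT}=1$. ∎

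*Proof of Corollary 3.* Let $n\ge7$, and let $m$ be the largest integer with $(m+2)2^m+1\le n$. Then $m=\Theta(\log n)$. Number the algorithm's colors in order of first use.

Run the adversary of Proposition 11 with $s=2$, and put each revealed node into one additional *spare* hyperedge of its own. Stop when the adversary wins or when color $m+1$ appears. At that point there are at most $2^m$ nodes, each in $m+1$ hyperedges.

Discard the empty hyperedges. Reveal a node that belongs to one spare hyperedge from each component and to $q$ new hyperedges. Finally, complete each hyperedge of size one with a new node. For $q=0$ this gives at most $(m+2)2^m+1$ nodes, and each increase of $q$ adds one node. Choose $q$ so that there are exactly $n$.

The result is a tree, which can be colored with two colors. If the adversary won, the algorithm has left a hyperedge monochromatic. A correct algorithm therefore uses more than $m$ colors, and its competitive ratio exceeds $m/2$. ∎

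## 4 Conclusion and Outlook

The upper bound for $m=K=2$ rests on the inequality $H+2\ell\le2T$, and the lower bound for many scenarios rests on comparing two bundles. Two quantitative questions remain.

The optimal ratio for $m=K=2$ lies between $(9+\sqrt{17})/8$ and $5/3$. Algorithm 4 never diverts a job that lies in both scenarios, and by an observation in [3], an algorithm with a smaller ratio has to treat such jobs differently.

The number of scenarios needed to force the ratio $m$ is at most $2^{O(m^2)}$ by Theorem 2. It is at least $2^{\Omega(m\log m)}$ by the algorithm of [6]. It would be interesting to determine the correct exponent, and whether it changes when the instances are restricted to hyperforests.

## References

[1] D. R. Bean. Effective coloration. *Journal of Symbolic Logic*, 41(2):469–480, 1976.

[2] I. R. Cohen, S. Im, and D. Panigrahi. Online two-dimensional load balancing. In *ICALP 2020*, LIPIcs 168, 34:1–34:21.

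[3] E. Ergen. Online makespan scheduling under scenarios. In *ESA 2025*, LIPIcs 351, 27:1–27:16. Our references are to the full version, arXiv:2507.04016.

[4] R. L. Graham. Bounds for certain multiprocessing anomalies. *Bell System Technical Journal*, 45(9):1563–1581, 1966.

[5] A. Gyárfás and J. Lehel. On-line and first fit colorings of graphs. *Journal of Graph Theory*, 12(2):217–227, 1988.

[6] S. Im, N. Kell, J. Kulkarni, and D. Panigrahi. Tight bounds for online vector scheduling. In *FOCS 2015*. arXiv:1411.3887.

[7] Y. Li and D. Pankratov. Online vector bin packing and hypergraph coloring illuminated: Simpler proofs and new connections. arXiv:2306.11241, 2023.

[8] T. Mütze, T. Rast, and R. Spöhel. Coloring random graphs online without creating monochromatic subgraphs. arXiv:1103.5849, 2011.

[9] J. Nagy-György and Cs. Imreh. Online hypergraph coloring. *Information Processing Letters*, 109(1):23–26, 2008.
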